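\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
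\newcommand{\Ztop}{Z_{\mathrm{top}}}
\newcommand{\Zmot}{Z_{\mathrm{mot}}}
\newcommand{\bT}{b^{\mathrm{T}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Card}{Card}

\title[The strong monodromy conjecture for meromorphic functions]{On the strong monodromy conjecture for meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A meromorphic germ has a topological zeta function and a Bernstein--Sato polynomial. In two variables, the negative poles of the former are known to induce monodromy eigenvalues. In this paper we show that they need not be roots of the latter, so the strong form of the monodromy conjecture is false for meromorphic functions. It fails in two variables at every rational number between $-1$ and $0$, and it also fails for a germ whose numerator and denominator are reduced. In the positive direction, we prove that a negative pole of a plane germ is a root unless all the corresponding residue forms are exact, a condition that we describe by finite morphisms to the projective line. For weighted homogeneous germs we obtain a necessary and sufficient criterion, which shows that the validity of the conjecture can change within an equisingular family.
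\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a holomorphic germ. The monodromy conjecture of Igusa, Denef and Loeser \cite{DL92} predicts that every pole $s_0$ of the topological zeta function of $f$ yields a monodromy eigenvalue $e^{2\pi i s_0}$. Its strong form predicts that $s_0$ is a root of the Bernstein--Sato polynomial of $f$. For plane curves the strong form is a theorem of Loeser \cite{Loeser88}; see also Blanco \cite{Blanco}, and Tan \cite{Tan} for tuples of functions. In $n$ variables, Esterov \cite{Esterov} has recently proved it for poles of order at least $n-1$. We refer to \cite{VeysSurvey} for a survey.

All the ingredients of these statements have been extended to meromorphic germs $f=F/G$. The Milnor fibration and its monodromy are due to Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}. Gonz\'alez Villa and Lemahieu \cite{GVL} introduced the topological zeta function and proved the eigenvalue form of the conjecture for all meromorphic germs in two variables. Zeta functions over local fields were studied by Veys and Z\'u\~niga-Galindo \cite{VZ}. Finally, Bernstein--Sato polynomials were constructed by Takeuchi \cite{Takeuchi} and by \`Alvarez Montaner, Gonz\'alez Villa, Le\'on-Cardenal and N\'u\~nez-Betancourt \cite{AGLN}. The strong form of the conjecture thus makes sense for meromorphic germs. As far as we know it has remained open, even in two variables, and the purpose of this work is to settle it.

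To state the results, let $\cD$ be the ring of germs of holomorphic differential operators at the origin. We write $b_f(s)$ and $\bT_f(s)$ for the monic polynomials of least degree such that
\begin{equation}\label{eq:bfunctions}
b_f(s)f^s\in \cD[s]f^{s+1}
\qquad\text{and}\qquad
\bT_f(s)f^s\in\sum_{k\geq1}\cD[s]f^{s+k}.
\end{equation}
These are the polynomials of order zero of \cite{AGLN} and \cite{Takeuchi}, respectively. The second one divides the first, and both equal the usual Bernstein--Sato polynomial when $f$ is holomorphic. The local topological and motivic zeta functions $\Ztop(f;s)$ and $\Zmot(f;s)$ are recalled in Section~\ref{sec:prelim}. The \emph{strong monodromy conjecture} for $f$ asserts that every negative pole of $\Ztop(f;s)$ is a root of $b_f$. The variants with $\Zmot$ or with $\bT_f$ are stronger, so our first result disproves all of them.

\begin{theoremintro}\label{thm:counter}
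The strong monodromy conjecture is false for meromorphic germs in two variables. More precisely, the following holds.
\begin{enumerate}
\item Let $0<p<q$ be coprime integers, and put
\[
f=\frac{x^{\,q(q-p)+1}\,(y+x^{\,pq-1})^{q+1}}{y^{q}}.
\]
Then $-p/q$ is a pole of $\Ztop(f;s)$, but not a root of $b_f$.
\item The numerator and the denominator of
\[
f=\frac{x\big((x+y)^8-x^{16}\big)}{y\,(y-x^7)(y-x^8)}
\]
are reduced, and $-1/3$ is a pole of $\Ztop(f;s)$, but not a root of $b_f$.
\end{enumerate}
\end{theoremintro}

The smallest of these germs is, after a linear change of coordinates, $x^3y^3/(x-y)^2$. Its pole $-1/2$ is also a pole of the $p$-adic zeta function for every prime, see Example~\ref{ex:smallest}. Adding variables on which $f$ does not depend gives counterexamples in every dimension at least two.

Our second result isolates the only possible cause of such a failure. Fix an embedded resolution of $\{FG=0\}$, and let $E$ be an exceptional component with candidate pole $s_0$. Taking the residue of $f^{s_0}dx\wedge dy$ along $E$ gives a multivalued $1$-form $\omega_E$. Its order at a point $P\in E$ is written $\alpha_P-1$, and $E$ is a \emph{rupture component} if $\alpha_P\neq1$ for at least three points.

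\begin{theoremintro}\label{thm:positive}
Let $f$ be a plane meromorphic germ, and let $s_0<0$ be a pole of $\Zmot(f;s)$ that is not a root of $\bT_f$. Then the pole is simple, and it is the candidate pole of a rupture component. Moreover, for every rupture component $E$ with candidate pole $s_0$, there are a finite morphism $\varphi\colon E\to\PP^1$ and an integer $m\geq1$ such that
\[
\omega_E=d\big(\varphi^{1/m}\big),
\]
and $\varphi$ has a branch point different from $0$ and $\infty$. In particular, $\alpha_P\in\ZZ_{\geq2}$ for some $P\in E$.
\end{theoremintro}

So the conjecture holds for double poles, and for any pole coming from a rupture component with no $\alpha$-value in $\ZZ_{\geq2}$. For a holomorphic germ, values $\alpha_P\geq2$ do not occur on the minimal resolution \cite[Proposition~II.3.1]{Loeser88}, but a denominator can create them. The proof of Theorem~\ref{thm:positive} adapts the period method of Malgrange and Loeser \cite{Malgrange,Loeser88}. The passage from an exact residue form to a finite morphism, followed by Hurwitz's formula, is the argument used for holomorphic functions in \cite{Esterov}.

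For weighted homogeneous germs, exactness of the residue form does remove the root.

\begin{theoremintro}\label{thm:homogeneous}
Let $F$ and $G$ be coprime polynomials, weighted homogeneous for coprime positive weights $w_1,w_2$. Suppose that $f=F/G$ has weighted degree $N>w_1+w_2$, and put $s_0=-(w_1+w_2)/N$. Assume that $as_0\notin\ZZ$ whenever $a$ is the multiplicity of an irreducible factor of $F$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $s_0$ is not a root of $b_f$;
\item $s_0$ is not a root of $\bT_f$;
\item there exists $\gamma\in\CC[x,y,1/FG]$ with $d\gamma\wedge \dfrac{df}{f}=dx\wedge dy$.
\end{enumerate}
\end{theoremintro}

Part (1) of Theorem~\ref{thm:counter} follows from this criterion. Part (2) requires a second mechanism. There the obstruction left over by the exact form $\omega_E$ is cancelled by the residue of $f^{s_0+1}dx\wedge dy$ along another exceptional component, on which $f$ has a pole.

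\medskip

The paper is organized in five sections. Section~\ref{sec:prelim} fixes the notation and lists the components that can produce a pole. In Section~\ref{sec:residues} we relate exact residue forms to finite morphisms and prove Theorem~\ref{thm:positive}. Section~\ref{sec:criterion} contains the two tools by which we exclude a root in the interval $(-1,0)$. Theorem~\ref{thm:homogeneous} is proved in Section~\ref{sec:homogeneous}, where we also give an equisingular family in which the conjecture fails for exactly one member. The proof of Theorem~\ref{thm:counter} occupies Section~\ref{sec:proof}.

\section{Zeta functions of plane meromorphic germs}\label{sec:prelim}

We first introduce the numerical data of a resolution and the module in which the functional equations~\eqref{eq:bfunctions} take place. We then recall the zeta functions and a necessary condition for a number to be a pole.

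\subsection{Resolutions and functional equations}

Write $\cO=\CC\{x,y\}$, with maximal ideal $\fm$, and put $\omega=dx\wedge dy$.

\begin{setting}\label{setting}
Let $F,G\in\cO$ be nonzero and coprime, with $F(0)=0$, and let $f=F/G$. Fix an embedded resolution $\pi\colon Y\to(\CC^2,0)$ of $\{FG=0\}$ consisting of at least one blow-up. The irreducible components of $D=\pi^{-1}\{FG=0\}$ are denoted $E_i$, $i\in I$. Those with $i\in I_e$ are exceptional, and the others are called \emph{branches}. We set
\[
N_i=\ord_{E_i}(f\circ\pi)\in\ZZ,\qquad \nu_i=1+\ord_{E_i}(\pi^*\omega)\geq1,\qquad E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j .
\]
Once a rational number $s_0<0$ is chosen, we put
\[
\kappa_i(\psi)=1+\ord_{E_i}(\pi^*\psi)+N_is_0
\]
for a meromorphic $2$-form $\psi$, and we abbreviate $\kappa_i=\kappa_i(\omega)=\nu_i+N_is_0$.
\end{setting}

We say that $E_i$ has \emph{candidate pole} $s_0$ if $\kappa_i=0$. This forces $N_i>0$.

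The equations~\eqref{eq:bfunctions} are read in the $\cD[s]$-module $\cM=\cO[1/FG][s]f^s$. We write $\partial\cM=\partial_x\cM+\partial_y\cM$, and use the same notation for other $\cD$-modules. Let $\Omega^p$ be the module of germs of holomorphic $p$-forms. Multiplication by $\omega$ identifies $\cM$ with $\Omega^2[1/FG][s]f^s$, and it identifies $\partial\cM$ with the space of exact forms
\[
d(\eta f^s)=\Big(d\eta+s\frac{df}{f}\wedge\eta\Big)f^s,\qquad \eta\in\Omega^1[1/FG][s].
\]
A case that we use repeatedly is
\begin{equation}\label{eq:exact}
d\Big(\gamma\,\frac{df}{f}\,f^s\Big)=\Big(d\gamma\wedge\frac{df}{f}\Big)f^s,\qquad \gamma\in\cO[1/FG].
\end{equation}

\subsection{Topological and motivic zeta functions}

The local topological zeta function of $f$ is
\begin{equation}\label{eq:Ztop}
\Ztop(f;s)=\sum_{i\in I_e}\frac{\chi(E_i^\circ)}{\nu_i+N_is}+\sum_{\{i,j\}\subset I}\frac{\Card(E_i\cap E_j)}{(\nu_i+N_is)(\nu_j+N_js)},
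\end{equation}
where the second sum is over pairs of distinct indices. As for holomorphic germs, a further blow-up does not change this expression.

\begin{remark}
One may choose $\pi$ so that $f\circ\pi$ is a morphism to $\PP^1$, and keep in~\eqref{eq:Ztop} only the strata lying over the value $0$; compare \cite{GVL}. The omitted terms involve only components with $N_i\leq0$. Hence the negative poles, which are the ones relevant to the conjecture, do not depend on this convention.
\end{remark}

The motivic zeta function $\Zmot(f;s)$ is obtained from~\eqref{eq:Ztop}, up to a factor $\LL^{-2}$, by the replacements
\[
\chi(E_i^\circ)\mapsto[E_i^\circ],\qquad \frac1{\nu_i+N_is}\mapsto\frac{\LL-1}{\LL^{\nu_i+N_is}-1}.
\]
Every exceptional component is a projective line, so each $[E_i^\circ]$ is a polynomial in $\LL$. We can therefore treat $\LL$ as a real parameter, and call $s_0$ a pole of $\Zmot(f;s)$ if it is a pole for some value $\LL>1$.

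Every pole $s_0$ of $\Ztop(f;s)$ is a pole of $\Zmot(f;s)$. Indeed, take a small closed disc centred at $s_0$. For $\LL$ close to $1$, the only possible pole of $\Zmot$ in this disc is $s_0$, and $\Zmot$ converges to $\Ztop$ uniformly on its boundary as $\LL\to1$.

\subsection{\texorpdfstring{$\alpha$}{Alpha}-values and rupture components}

Let $E$ be an exceptional component with candidate pole $s_0$. The \emph{$\alpha$-value} at $P\in E$ is $\alpha_P=\kappa_j$ if $P$ lies on another component $E_j$, and $\alpha_P=1$ otherwise. The divisor $\sum_i(\kappa_i-1)E_i$ equals $\operatorname{div}(\pi^*\omega)+s_0\operatorname{div}(f\circ\pi)$, so adjunction on $E$ gives
\begin{equation}\label{eq:sum}
\sum_{P\in E}(\alpha_P-1)=-2 .
\end{equation}
Following \cite{LMVV}, we call $E$ a \emph{rupture component} if $\alpha_P\neq1$ for at least three points. The next lemma is the elementary half of the description of the poles in \cite{Veys95,RV03,LMVV}. Its proof is not affected by the signs of the $N_i$.

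\begin{lemma}\label{lem:poles}
Let $s_0<0$. Assume that no branch has candidate pole $s_0$, and that no two components with candidate pole $s_0$ meet. Then $\Zmot(f;s)$ has at most a simple pole at $s_0$. If it does have a pole, some rupture component has candidate pole $s_0$.
\end{lemma}

\begin{proof}
The first assertion is clear. The residue at $s_0$ is a linear combination of the numbers
\[
[E^\circ]+\sum_{P\in E\setminus E^\circ}\frac{\LL-1}{\LL^{\alpha_P}-1},
\]
where $E$ runs over the exceptional components with candidate pole $s_0$. A point with $\alpha_P=1$ contributes $1$, whether or not it is counted in $E^\circ$. If $E$ is not a rupture component, we may thus assume that $E\setminus E^\circ$ consists of two points. By~\eqref{eq:sum} their values are $\alpha$ and $-\alpha$, and
\[
(\LL-1)+\frac{\LL-1}{\LL^{\alpha}-1}+\frac{\LL-1}{\LL^{-\alpha}-1}=0. \qedhere
\]
\end{proof}

\section{Residue forms and finite morphisms}\label{sec:residues}

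Throughout this section, $E$ is an exceptional component with numerical data $(N,\nu)$ and candidate pole $s_0=-\nu/N<0$.

\subsection{Exact residue forms}

Near $P\in E$ choose coordinates $(z,w)$ with $E=\{z=0\}$ and $D\subset\{zw=0\}$. Then
\[
\pi^*(f^{s_0}\omega)=u(z,w)\,w^{\alpha_P-1}\,\frac{dz}{z}\wedge dw
\]
for a unit $u$. The \emph{residue form} is $\omega_E=u(0,w)\,w^{\alpha_P-1}dw$. It is a multivalued holomorphic $1$-form on $E^\circ$, whose determinations differ by roots of unity.

Let $\rho\colon\wt E\to E$ be the compact Riemann surface of a determination of $\omega_E$. This is a cyclic covering, say of degree $m$, unramified over $E^\circ$. On it, $\omega_E$ becomes a meromorphic form $\wt\omega$, and a generator of the Galois group multiplies $\wt\omega$ by a primitive $m$th root of unity.

\begin{defi}
The form $\omega_E$ is \emph{exact} if the integral of $\wt\omega$ along every loop in $\rho^{-1}(E^\circ)$ is zero.
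\end{defi}

In that case $\wt\omega=dg$ for a meromorphic function $g$ on $\wt E$. After projecting to an eigenspace of the Galois group, we may assume that $g$ transforms by the same character as $\wt\omega$. Then $\varphi=g^m$ is a nonconstant rational function on $E$.

\begin{prop}\label{prop:finite}
Assume that $\omega_E$ is exact, so that $\omega_E=d(\varphi^{1/m})$ for the finite morphism $\varphi\colon E\to\PP^1$ above. Let $e_P$ be the ramification index of $\varphi$ at $P$. Then
\begin{equation}\label{eq:alphas}
\alpha_P=\begin{cases} e_P/m&\text{if }\varphi(P)=0,\\ -e_P/m&\text{if }\varphi(P)=\infty,\\ e_P&\text{otherwise.}\end{cases}
\end{equation}
In particular, no $\alpha_P$ is zero. If $E$ is a rupture component, then $\varphi$ has a branch point different from $0$ and $\infty$.
\end{prop}

\begin{proof}
The form $\omega_E$ is the pullback by $\varphi$ of $\frac1m t^{1/m}\frac{dt}{t}$, and~\eqref{eq:alphas} follows by comparing orders at $P$. Suppose that $\varphi$ is unramified over $\CC^*$. By Hurwitz's formula, $\varphi^{-1}\{0,\infty\}$ then consists of two points. All other points have $\alpha_P=1$, so $E$ is not a rupture component.
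\end{proof}

\begin{remark}
The function $\varphi$ is, up to sign, the norm of the antiderivative considered in \cite{Esterov}. For a classical non-exactness result of this kind, see \cite[Proposition~2.14]{DM}. Formula~\eqref{eq:alphas} is an instance of the rule that a finite morphism multiplies $\alpha$-values by ramification indices, compare \cite[Theorem~2.1]{LMVV}. Here the target carries only the two nontrivial values $\pm1/m$.
\end{remark}

\subsection{Periods and roots}

\begin{prop}\label{prop:period}
If $\omega_E$ is not exact, then $\bT_f(s_0)=0$.
\end{prop}

\begin{proof}
There is a smooth loop $c\colon S^1\to E^\circ$ along which a determination of $\omega_E$ is single valued and has nonzero integral. Near any point of $E^\circ$, a determination $z$ of $(f\circ\pi)^{1/N}$ is a local equation of $E$. After running through $c$ a total of $N$ times, we may assume that $z$ returns to itself along $c$. Use $z$ as the normal coordinate in a smooth tubular neighbourhood of $E^\circ$. For small $\delta>0$ we get a smooth map
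\[
\Phi\colon S^1\times[0,\delta]\to Y,\qquad \Phi(\theta,0)=c(\theta),\qquad z\circ\Phi(\theta,\tau)=\tau,
\]
whose image meets no component of $D$ other than $E$. In particular $f\circ\pi\circ\Phi=\tau^N$.

For $\psi\in\Omega^2[1/FG][s]$ and $\operatorname{Re}(s)\gg0$, put
\[
J(\psi f^s)=\int_{S^1\times(0,\delta]}\tau^{Ns}\,\Phi^*\pi^*\psi .
\]
The form $\Phi^*\pi^*\psi$ is an integer power of $\tau$ times a smooth form, with coefficients polynomial in $s$. By Taylor expansion in $\tau$, the integral extends meromorphically to $\CC$. The map $J$ is $\CC[s]$-linear and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The function $J(d(\eta f^s))$ is entire. Indeed, for $\operatorname{Re}(s)\gg0$, Stokes' theorem turns it into an integral over $S^1\times\{\delta\}$.
\item If $h\in\cO[s]$ and $k\geq1$, then $J(hf^{s+k}\omega)$ is holomorphic at $s_0$. Indeed, the integrand is $\tau^{N(s+k)+\nu-1}$ times a smooth form.
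\item The function $J(f^s\omega)$ has a simple pole at $s_0$. Up to a root of unity, its residue is $\frac1N\int_c\omega_E\neq0$.
\end{enumerate}
Every operator in $\cD[s]$ can be written as $h+\partial_xA+\partial_yB$, with $h\in\cO[s]$ and $A,B\in\cD[s]$. Apply $J$ to the second relation in~\eqref{eq:bfunctions}. By (a) and (b), the function $\bT_f(s)J(f^s\omega)$ is holomorphic at $s_0$. Now (c) gives $\bT_f(s_0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

Suppose first that a branch has candidate pole $s_0$, so that $s_0=-1/a$, where $a>0$ is its multiplicity. The functional equation of $\bT_f$ holds in a neighbourhood of the origin. At a nearby smooth point of the branch there are coordinates with $f=z^a$, and the equation gives $\bT_f(s)z^{as}\in\cD[s]z^{as+a}$. Hence $\bT_f$ is a multiple of the Bernstein--Sato polynomial of $z^a$, which vanishes at $-1/a$. This contradicts the hypothesis, so no branch has candidate pole $s_0$.

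By Proposition~\ref{prop:period}, every exceptional component with candidate pole $s_0$ has an exact residue form. By Proposition~\ref{prop:finite} its $\alpha$-values are nonzero, so no two such components meet. Lemma~\ref{lem:poles} shows that the pole is simple and that one of them is a rupture component. For any such rupture component, Proposition~\ref{prop:finite} provides $\varphi$, together with a point $P$ such that $\varphi(P)\in\CC^*$ and $\alpha_P=e_P\geq2$. \hfill$\square$

\section{Excluding a root of the Bernstein--Sato polynomial}\label{sec:criterion}

We now go in the opposite direction and deduce a functional equation from the exactness of certain forms. We keep Setting~\ref{setting}. Let $R$ be the localization of $\CC[s]$ at $(s-s_0)$, and use a subscript $R$ for extension of scalars to $R$.

\subsection{Reduction to exact forms}

We need two standard results on $\cD$-modules.

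The first is Kashiwara's lemma, see \cite[Section~1.6]{HTT}. Let $\cN$ be a $\cD$-module in which every element is killed by a power of $\fm$, and let $\cN_0$ be the subspace killed by $\fm$. Then $\cN=\bigoplus_{i,j\geq0}\partial_x^i\partial_y^j\cN_0$. In particular, the map $\cN_0\to\cN/\partial\cN$ is injective.

The second is Sabbah's theorem \cite{Sabbah}. There is a product $B(s_1,s_2)$ of polynomials $a_1s_1+a_2s_2+c$, with $(a_1,a_2)\in\ZZ_{\geq0}^2\setminus\{0\}$, such that
\begin{equation}\label{eq:Sabbah}
B(s_1,s_2)F^{s_1}G^{s_2}\in\cD[s_1,s_2]F^{s_1+1}G^{s_2+1}.
\end{equation}

Testing a module supported at a point by its top de Rham cohomology goes back to Malgrange \cite{Malgrange}. For meromorphic germs it takes the following form. Notice that nothing is assumed about the multiplicities of $G$.

\begin{prop}\label{prop:criterion}
Let $-1<s_0<0$, and assume that $as_0\notin\ZZ$ whenever $a$ is the multiplicity of an irreducible factor of $F$. Suppose that
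\begin{equation}\label{eq:hyp}
hf^s\in\partial\cM_R+\cO_Rf^{s+1}+(s-s_0)^k\cM_R
\end{equation}
for every monomial $h$ in $x,y$ and every $k\geq1$. Then $b_f(s_0)\neq0$.
\end{prop}

\begin{proof}
Put $\cN=\cM_R/\cD_Rf^{s+1}$. It suffices to show that $f^s$ vanishes in $\cN$, since clearing denominators then gives a functional equation whose polynomial does not vanish at $s_0$.

\smallskip
\emph{Step 1: $\cN$ is cyclic.} Substitute $s_1=s-j-1$ and $s_2=-s-j-1$ in~\eqref{eq:Sabbah}. For all large $j$, no factor of $B$ vanishes at $s=s_0$. Hence $(FG)^{-j-1}f^s\in\cD_R(FG)^{-j}f^s$ for all large $j$. So $\cM_R$ is generated over $\cD_R$ by a single element $v=(FG)^{-j}f^s$, with $j\geq1$.

\smallskip
\emph{Step 2: a power of $\fm$ kills $v$ in $\cN$.} We work with sheaves on a small ball around the origin. Outside $\{FG=0\}$, the element $v$ is a holomorphic multiple of $f^{s+1}$. At a point of $\{FG=0\}$ other than the origin, choose coordinates with $f=z^a$, where $a\in\ZZ\setminus\{0\}$. Then $v$ is a unit times $z^{a(s+1)-r}$, with $r=a+j|a|\geq0$, and
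\[
\partial_z^{\,r}f^{s+1}=\prod_{i=0}^{r-1}\big(a(s+1)-i\big)\cdot z^{a(s+1)-r}.
\]
The number $a(s_0+1)$ is not an integer if $a>0$, and it is negative if $a<0$. In both cases the product is nonzero at $s_0$. Multiplying these products over all branches, we find $c(s)\in\CC[s]$ with $c(s_0)\neq0$ such that $c(s)v\in\cD[s]f^{s+1}$ at every point other than the origin.

Let $\mathcal F_l$ be the coherent sheaf obtained by applying to $f^{s+1}$ all operators of order at most $l$ and of degree at most $l$ in $s$. The ideal sheaves $\{h\mid h\,c(s)v\in\mathcal F_l\}$ are coherent and increase with $l$, so they stabilize near the origin. The zero set of their union is contained in the origin. By the Nullstellensatz, a power of $\fm$ kills $c(s)v$, and hence $v$, in $\cN$.

\smallskip
\emph{Step 3: conclusion.} By Steps 1 and 2, every element of $\cN$ is killed by a power of $\fm$. Moreover, the $R$-module $H=\cN/\partial\cN$ is generated by the classes of $hv$ for finitely many monomials $h$. Suppose that $f^s\neq0$ in $\cN$, and choose a monomial $h$ of maximal degree with $hf^s\neq0$. Then $hf^s\in\cN_0$, so its class in $H$ is nonzero by Kashiwara's lemma. By~\eqref{eq:hyp} this class lies in $\bigcap_k(s-s_0)^kH$, which is zero by Krull's intersection theorem. This is a contradiction.
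\end{proof}

\subsection{Forms of positive order}

The next lemma supplies exact forms for~\eqref{eq:hyp}. It rests on the local acyclicity of a logarithmic de Rham complex, as in \cite{EV}.

\begin{lemma}\label{lem:acyclic}
Let $\psi\in\Omega^2[1/FG]$ satisfy $\kappa_i(\psi)>0$ for every $i\in I$ with $N_is_0\in\ZZ$. Then, for every $k\geq1$,
\[
\psi f^s\in\big(\partial\cM+(s-s_0)^k\cM\big)\,\omega .
\]
\end{lemma}

\begin{proof}
We may assume that $\psi\neq0$. Put $R_k=\CC[s]/(s-s_0)^k$ and $C=\sum_ic_iE_i$, where $c_i=1+\ord_{E_i}(\pi^*\psi)$. The hypothesis gives
\begin{equation}\label{eq:nonresonant}
c_i+N_is_0\notin\ZZ_{\leq0}\qquad\text{for all }i\in I.
\end{equation}
Consider the complex of sheaves
\[
\cK^\bullet=\Omega_Y^\bullet(\log D)(-C)\otimes R_k,\qquad \nabla=d+s\,\pi^*\Big(\frac{df}{f}\Big)\wedge{}.
\]
The form $\pi^*\psi$ is a section of $\cK^2$.

We claim that $\cK^\bullet$ is exact at every point of $D$. Choose coordinates such that $E_i=\{z=0\}$, $D\subset\{zw=0\}$ and $f\circ\pi=uz^{N_i}w^{N'}$, with $u$ a unit. Conjugating $\nabla$ by the unit $u^s\in\cO_Y\otimes R_k$, we may assume that $u=1$. Let $\iota$ be contraction with $z\partial_z$. In the usual basis of logarithmic forms, the operator $\iota\nabla+\nabla\iota$ multiplies the coefficient of $z^l$, for $l\geq c_i$, by $l+N_is$. By~\eqref{eq:nonresonant} these elements are invertible in $R_k$, and their inverses are bounded as $l\to\infty$. So $\iota\nabla+\nabla\iota$ is an automorphism of the stalk complex that is homotopic to zero, and the claim follows.

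Thus the class of $\pi^*\psi$ vanishes in $\mathbb H^2(\pi^{-1}(0),\cK^\bullet)$, and a fortiori in
\[
\mathbb H^2\big(\pi^{-1}(0),(\Omega_Y^\bullet[1/FG]\otimes R_k,\nabla)\big).
\]
The sheaves $R^q\pi_*\Omega_Y^p$ for $q>0$, and the cokernels of $\Omega^p\to\pi_*\Omega^p_Y$, are coherent and supported at the origin. They therefore vanish after inverting $FG$. Since $\pi$ is proper, direct images commute with this localization. The last group is thus $H^2(\Omega^\bullet[1/FG]\otimes R_k,\nabla)$, and the vanishing of the class of $\psi$ in it is the assertion.
\end{proof}

\section{Weighted homogeneous germs}\label{sec:homogeneous}

\subsection{Proof of Theorem~\ref{thm:homogeneous}}

Put $\nu=w_1+w_2$, and let $\xi=w_1x\partial_x+w_2y\partial_y$ be the Euler field. The implication (i)$\Rightarrow$(ii) holds because $\bT_f$ divides $b_f$.

\smallskip
(ii)$\Rightarrow$(iii). Choose $\pi$ so that the monomial valuation with weights $(w_1,w_2)$ is given by an exceptional component $E$. Its numerical data are $(N,\nu)$. Since the weights are coprime, the torus $(\CC^*)^2$ has monomial coordinates $z,w$ of weighted degrees $1$ and $0$. In these coordinates an open part of $E$ is given by $z=0$, and
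\[
\xi=z\partial_z,\qquad f=z^NA(w),\qquad f^{s_0}\omega=\frac{dz}{z}\wedge\omega_E,
\]
where $A$ is rational and $\omega_E$ is $A^{s_0}$ times a rational $1$-form in $w$.

By Proposition~\ref{prop:period}, $\omega_E$ is exact. So $\omega_E=dg$, where $g$ is $A^{s_0}$ times a rational function of $w$. Then $\gamma_1=f^{-s_0}g=z^{\nu}A^{-s_0}g$ is a rational function on $\CC^2$, and
\[
\frac{df}{f}\wedge d\gamma_1=f^{-s_0}\,N\frac{dz}{z}\wedge\omega_E=N\omega .
\]
Moreover $d(f^{s_0}\gamma_1)=f^{s_0}\iota_\xi\omega$ is holomorphic outside $\{FG=0\}$, so $\gamma_1$ has no poles there. Hence $\gamma=-\gamma_1/N$ satisfies (iii).

\smallskip
(iii)$\Rightarrow$(i). We have $-1<s_0<0$, and we verify~\eqref{eq:hyp}. By~\eqref{eq:exact}, $f^s\in\partial\cM$. If $h$ is a monomial of weighted degree $e>0$, then
\[
(e+\nu+Ns)\,hf^s=\partial_x(w_1xhf^s)+\partial_y(w_2yhf^s).
\]
The factor on the left takes the value $e\neq0$ at $s_0$, so $hf^s\in\partial\cM_R$. Proposition~\ref{prop:criterion} now gives $b_f(s_0)\neq0$. \hfill$\square$

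\subsection{Two examples}

\begin{ex}\label{ex:smallest}
Let $f=x^3y^3/(x-y)^2$. One blow-up gives an embedded resolution. The exceptional component has $(N,\nu)=(4,2)$ and $\alpha$-values $-\frac12,-\frac12,2$, and
\[
\Ztop(f;s)=\frac1{2+4s}\Big(-1+\frac{2}{1+3s}+\frac1{1-2s}\Big).
\]
This has a pole at $-1/2$, with residue $-9/8$. On the other hand,
\[
d\Big(\frac{xy(x+y)}{x-y}\Big)\wedge\frac{df}{f}=2\,dx\wedge dy,
\]
so $b_f(-1/2)\neq0$ by Theorem~\ref{thm:homogeneous}.

For any prime $p$ and for $-1/3<\operatorname{Re}(s)<1/2$, splitting the primitive vectors according to their class in $\PP^1(\mathbb F_p)$ gives
\[
\int_{\ZZ_p^2}|f|^s\,|dx\,dy|=\frac{p^{-2}(p-1)}{1-p^{-2-4s}}\Big(p-2+\frac{2(p-1)}{p^{1+3s}-1}+\frac{p-1}{p^{1-2s}-1}\Big).
\]
At $s=-1/2$ the bracket equals $-p-2\sqrt p-2+\frac1{p+1}<0$. So $-1/2$ is a pole of the meromorphic continuation for every $p$.
\end{ex}

\begin{ex}\label{ex:family}
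For $\lambda\neq0,-1$, let
\[
f_\lambda=\frac{x^2y^2(x+y)^5}{(x-\lambda y)^3}.
\]
The resolution data do not depend on $\lambda$. The exceptional component $E$ of the blow-up of the origin has $(N,\nu)=(6,2)$ and $\alpha$-values $\frac13,\frac13,-\frac23,2$. So $-1/3$ is a pole of $\Ztop(f_\lambda;s)$, with residue $1/2$. In the coordinate $w=x/y$ we have, up to a constant,
\[
\omega_E=(w-\lambda)\,w^{-2/3}(1+w)^{-5/3}\,dw .
\]
Suppose that $\omega_E=d\big(r(w)\,w^{1/3}(1+w)^{-2/3}\big)$ with $r$ rational. Comparing orders at all points of $\PP^1$ shows that $r$ has no pole, so it is constant. Since
\[
d\big(w^{1/3}(1+w)^{-2/3}\big)=\tfrac13(1-w)\,w^{-2/3}(1+w)^{-5/3}\,dw,
\]
the form $\omega_E$ is exact precisely when $\lambda=1$. By Proposition~\ref{prop:period} and the proof of Theorem~\ref{thm:homogeneous}, $-1/3$ is a root of $b_{f_\lambda}$ if and only if $\lambda\neq1$. The other negative candidate poles come from branches and are always roots. Thus the conjecture holds for every member of the family except $f_1$.
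\end{ex}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:proof}

\subsection{The weighted homogeneous germs}

Put $a=q(q-p)+1$ and $m=pq-1$, so that $f=x^a(y+x^m)^{q+1}/y^q$. For the weights $(1,m)$, this germ has degree $N=a+m=q^2$, and the sum of the weights is $\nu=pq$. Hence $s_0=-\nu/N=-p/q$. The multiplicities $a$ and $q+1$ are congruent to $1$ modulo $q$, so Theorem~\ref{thm:homogeneous} applies.

A chain of $m$ blow-ups gives an embedded resolution. Its exceptional components correspond to the weights $(1,j)$, for $1\leq j\leq m$, and have numerical data $(a+j,1+j)$. Call the last one $E$, and use on it the coordinate $w=y/x^m$. Then
\[
\omega_E=w^p(1+w)^{-p-p/q}\,dw .
\]
Expand $w^p$ in powers of $1+w$ and integrate term by term. This gives a primitive equal to $(1+w)^{-p/q}$ times a rational function, so $\omega_E$ is exact. The proof of Theorem~\ref{thm:homogeneous} shows that condition (iii) then holds, and therefore $b_f(s_0)\neq0$.

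The terms of~\eqref{eq:Ztop} along the chain from $\{x=0\}$ to $E$ form a telescoping sum, and we obtain
\[
\Ztop(f;s)=\frac1{pq+q^2s}\Big(-1+\frac1{1-qs}+\frac1{1+(q+1)s}+\frac{m}{1+as}\Big).
\]
At $s_0$ the first two terms in the bracket add up to $-p/(p+1)$. The last two are negative, because $a\geq q+1>q/p$. So the bracket is nonzero at $s_0$, and $s_0$ is a pole. This proves part (1).

\subsection{The reduced germ}

Now let $f$ be the germ of part (2), and put $s_0=-1/3$. Its numerator consists of the nine distinct smooth branches $x=0$ and $x+y=\zeta x^2$, with $\zeta^8=1$. Its denominator consists of three further smooth branches.

\smallskip
\emph{The resolution and the pole.} Let $E_0$ be the exceptional component of the blow-up of the origin. In the chart $(x,z)$, with $z=y/x$, we have
\[
f=\frac{x^6\big((1+z)^8-x^8\big)}{z(z-x^6)(z-x^7)},\qquad \omega=x^2z\,\frac{dx}{x}\wedge\frac{dz}{z}.
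\]
Blowing up the point $z=-1$ of $E_0$ creates a component $A$ and separates the eight branches through that point. Six successive blow-ups along the curve $z=0$ create components $E_1,\dots,E_6$, with $\ord_{E_j}x=1$ and $\ord_{E_j}z=j$. One more blow-up creates a component $B$ and separates $z=0$ from $z=x^7$. The result is an embedded resolution with the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & E_j\ (0\leq j\leq6) & A & B & \text{branches of }F & \text{branches of }G\\ \hline
N & 6-3j & 14 & -14 & 1 & -1\\
\nu & 2+j & 3 & 9 & 1 & 1\\
\kappa & 2j & -5/3 & 41/3 & 2/3 & 4/3
\end{array}
\]
Only $E_0$ has candidate pole $s_0$. It meets $E_1$, $A$ and the branch $x=0$. The residue of $\Ztop(f;s)$ at $s_0$ is therefore
\[
\frac16\Big(-1+\frac12-\frac35+\frac32\Big)=\frac1{15}\neq0 .
\]

\smallskip
\emph{The functional equation.} We apply Proposition~\ref{prop:criterion}. The components with $Ns_0\in\ZZ$ are exactly $E_0,\dots,E_6$, and we write $\kappa_j$ for the invariant attached to $E_j$. If $h$ is a nonconstant monomial, then $\kappa_j(h\omega)\geq2j+1>0$. So~\eqref{eq:hyp} holds for $h$ by Lemma~\ref{lem:acyclic}.

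It remains to treat $h=1$. Factor $f$ as
\[
f=f_0\,\frac{1-u_1}{(1-u_2)(1-u_3)},
\]
where
\[
f_0=\frac{x^6(1+z)^8}{z^3},\qquad u_1=\frac{x^8}{(1+z)^8},\qquad u_2=\frac{x^6}{z},\qquad u_3=\frac{x^7}{z}.
\]
Put
\[
\gamma=\frac{x(x+y)(3x+5y)}{y}=x^2\Big(\frac3z+8+5z\Big)\in\cO[1/FG].
\]
A direct computation gives
\[
d\gamma\wedge\frac{df_0}{f_0}=x\Big(\frac{2(25z^2-9)}{z^2}-6\Big(5-\frac3{z^2}\Big)\Big)dx\wedge dz=20\,\omega .
\]
Consequently the form
\begin{equation}\label{eq:psi}
\psi=d\gamma\wedge\frac{df}{f}-20\,\omega-12f\omega\ \in\ \Omega^2[1/FG]
\end{equation}
can be rewritten as
\begin{equation}\label{eq:psi2}
\psi=-\frac{d\gamma\wedge du_1}{1-u_1}+\frac{d\gamma\wedge du_3}{1-u_3}+\Big(\frac{d\gamma\wedge du_2}{1-u_2}-12f\omega\Big).
\end{equation}
We claim that $\kappa_j(\psi)>0$ for $0\leq j\leq6$.

Any two meromorphic functions $g_1,g_2$ satisfy
\[
1+\ord_{E_j}(dg_1\wedge dg_2)\geq\ord_{E_j}g_1+\ord_{E_j}g_2 .
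\]
Since $\ord_{E_j}\gamma=2-j=-N_js_0$ and $\ord_{E_j}(1-u_l)=0$, we deduce that
\[
\kappa_j\Big(\frac{d\gamma\wedge du_l}{1-u_l}\Big)\geq\ord_{E_j}u_l,\qquad l=1,2,3.
\]
The orders of $u_1,u_2,u_3$ along $E_j$ are $8$, $6-j$ and $7-j$, respectively. Also $\kappa_j(f\omega)=2j+N_j=6-j$. This proves the claim for $j\leq5$, and it disposes of the first two terms of~\eqref{eq:psi2} for $j=6$.

For the bracket in~\eqref{eq:psi2} and $j=6$, observe that $\gamma-3x^2/z$ has larger order along $E_6$ than $\gamma$. Up to a form with $\kappa_6>0$, we may thus replace $\gamma$ by $3x^2/z$. Now
\[
\frac{d(3x^2/z)\wedge du_2}{1-u_2}=12\,\Theta,\qquad\text{where}\quad \Theta=\frac{x^8}{z^2(1-u_2)}\,\frac{dx}{x}\wedge\frac{dz}{z},
\]
while
\[
f\omega=\frac{(1+z)^8(1-u_1)}{1-u_3}\;\Theta .
\]
We have $\kappa_6(\Theta)=0$, and the last fraction restricts to $1$ on $E_6$. Hence $\kappa_6(12\Theta-12f\omega)>0$, and the claim is proved.

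By Lemma~\ref{lem:acyclic}, $\psi f^s$ is exact modulo any power of $s-s_0$. Combining this with~\eqref{eq:exact} and~\eqref{eq:psi}, we get
\[
20f^s+12f^{s+1}\in\partial\cM+(s-s_0)^k\cM\qquad\text{for all }k\geq1 .
\]
This gives~\eqref{eq:hyp} for $h=1$. Proposition~\ref{prop:criterion} yields $b_f(-1/3)\neq0$, and the proof of Theorem~\ref{thm:counter} is complete. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AGLN}
J.~\`Alvarez Montaner, M.~Gonz\'alez Villa, E.~Le\'on-Cardenal, and L.~N\'u\~nez-Betancourt, \emph{Bernstein--Sato polynomial and related invariants for meromorphic functions}, arXiv:2112.08492.

\bibitem{Blanco}
G.~Blanco, \emph{Topological roots of the Bernstein--Sato polynomial of plane curves}, arXiv:2406.09034.

\bibitem{DM}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 5--89.

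\bibitem{DL92}
J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem{EV}
H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986), 161--194.

\bibitem{Esterov}
A.~Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem{GVL}
M.~Gonz\'alez Villa and A.~Lemahieu, \emph{The monodromy conjecture for plane meromorphic germs}, Bull. Lond. Math. Soc. \textbf{46} (2014), 441--453.

\bibitem{GLM}
S.~M. Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez, \emph{Zeta functions of germs of meromorphic functions, and the Newton diagram}, Funct. Anal. Appl. \textbf{32} (1998), 93--99.

\bibitem{HTT}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Mathematics, vol.~236, Birkh\"auser, Boston, 2008.

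\bibitem{LMVV}
E.~Le\'on-Cardenal, J.~Mart\'{\i}n-Morales, W.~Veys, and J.~Viu-Sos, \emph{On the poles of zeta functions for finite morphisms between normal surfaces}, arXiv preprint, May 2026.

\bibitem{Loeser88}
F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{Malgrange}
B.~Malgrange, \emph{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, Fourier integral operators and partial differential equations, Lecture Notes in Math., vol.~459, Springer, Berlin, 1975, pp.~98--119.

\bibitem{RV03}
B.~Rodrigues and W.~Veys, \emph{Poles of zeta functions on normal surfaces}, Proc. London Math. Soc. (3) \textbf{87} (2003), 164--196.

\bibitem{Sabbah}
C.~Sabbah, \emph{Proximit\'e \'evanescente. II. \'Equations fonctionnelles pour plusieurs fonctions analytiques}, Compositio Math. \textbf{64} (1987), 213--241.

\bibitem{Takeuchi}
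K.~Takeuchi, \emph{On a Bernstein--Sato polynomial of a meromorphic function}, Nagoya Math. J. \textbf{251} (2023), 715--733.

\bibitem{Tan}
S.~Tan, \emph{The multivariable strong monodromy conjecture for plane curves}, arXiv:2608.26087.

\bibitem{Veys95}
W.~Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. \textbf{87} (1995), 435--448.

\bibitem{VeysSurvey}
W.~Veys, \emph{Introduction to the monodromy conjecture}, arXiv:2403.03343.

\bibitem{VZ}
W.~Veys and W.~A. Z\'u\~niga-Galindo, \emph{Zeta functions and oscillatory integrals for meromorphic functions}, Adv. Math. \textbf{311} (2017), 295--337.

\end{thebibliography}

\end{document}
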